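# Macroscopic quantum escape of an attractive Bose-Einstein condensate from an anharmonic trap: the many-body tunneling exponent and its power law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tunneling lifetime of $N$ attractive bosons in a three-dimensional trap of finite depth from the many-body Schrödinger equation with an absorbing boundary. The interaction has finite range and mean-field scaling. The trap, which may be Gaussian, is slightly too shallow to bind one atom. Above a critical number $N_{cr}$ it holds a metastable condensate that escapes collectively after a time $e^{NS}$. We prove asymptotically matching upper and lower bounds on $S$, with no basis truncation, adiabatic approximation or WKB ansatz. As the trap approaches its binding threshold, $S$ is an explicit elementary function throughout the metastable window, and escape dominates collapse. For a fixed trap we prove $S\sim C(N/N_{cr}-1)^{5/4}$ with the exact coefficient. This establishes a power law for tunneling in an anharmonic trap, where an earlier many-body calculation had found none.

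## I. Introduction

A trapped condensate with attractive interaction can decay by macroscopic quantum tunneling (MQT). In a harmonic trap the collapse rate has been estimated from overlap integrals [1] and Gaussian trial functions [2,3]. Ueda and Leggett [3] found an exponent proportional to $N(1-N/N_{cr})^{5/4}$. Huepe *et al.* [4] related this power to a saddle-node bifurcation, and mean-field instantons have been computed numerically [5]. Saito [6] simulated a few dozen atoms, but his data could not distinguish the powers $1$ and $5/4$.

A trap of finite depth also allows escape, which has been studied as mean-field leakage [7]. Haldar, Debnath and Chakrabarti [8] modeled a Gaussian trap by a quadratic minus a quartic term and applied the WKB formula to a hyperspherical effective potential. They found barriers against both collapse and escape. They fitted the power $1.26$ in the harmonic case, but found no power law in the anharmonic case.

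Straley and Kolomeisky [9] showed in mean-field theory that attractive bosons can bind collectively in a well that binds no single atom. Other stationary states near a resonance of the trap are studied in Refs. [10,11]. For free droplets, Son, Stephanov and Yee [12] obtained a $5/4$ law at the minimal particle number by an instanton argument. None of these works derives a tunneling exponent from the many-body equation with a controlled error.

Here we give such a derivation for a trap just below its binding threshold. Theorem 1 gives the escape exponent in closed form, from the appearance of the metastable state to its transition into a bound state. Theorem 2 gives the $5/4$ law for a fixed trap. The proofs adapt Agmon estimates [13] and weighted virial, or Carleman, estimates [14] to the limit $N\to\infty$.

Section II reduces the lifetime problem to two inequalities for one-body orbitals. Section III verifies them, and Section IV discusses the scope of the results.

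## II. Methodology

### A. Many-body model and collective variables

We set $\hbar$ and twice the atomic mass equal to one, and write $r=|x|$ and $\langle r\rangle=(1+r^2)^{1/2}$. The trap $V$ and the interaction profile $w$ are real radial Schwartz functions on $\mathbb R^3$. With the empirical density $\mu=N^{-1}\sum_i\delta_{x_i}$, the Hamiltonian on symmetric wave functions is
$$
H=\sum_{i=1}^N[-\Delta_i+V(x_i)]-\frac{gN}{2}Y(\mu),\qquad Y(\mu)=\iint w(x-x')\,d\mu\,d\mu .\tag{1}
$$
Up to a constant, this describes the pair potential $-gw/N$. For a given pair potential $g$ is proportional to $N$, so ratios of couplings are ratios of atom numbers. The limit $N\to\infty$ is always taken first, at fixed $g$.

An *orbital* is a normalized nonnegative $u\in H^1$. We identify it with the measure $u^2dx$. Its energy is
$$
\mathcal E(u)=\int(|\nabla u|^2+Vu^2)-\frac g2Y(u).
$$

As in Ref. [6], an absorber removes decayed configurations. Let $\Gamma=0$ when $\mu$ lies in a set $\mathcal U$, and let $\Gamma$ equal an arbitrary fixed positive constant otherwise. For an initial orbital $u_{\rm in}\in H^2$, put $\Phi=u_{\rm in}^{\otimes N}$ and $E_0=\mathcal E(u_{\rm in})$. The survival probability is
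$$
P(t)=\|e^{-it(H-i\Gamma)}\Phi\|^2 .
$$
We say that *the lifetime exponent lies between $S_-$ and $S_+$* if $P(e^{Ns})\to1$ for $s<S_-$ and $P(e^{Ns})\to0$ for $s>S_+$.

A *moment* is an integral $\int b\,d\mu^{\otimes n}$, where the real kernel $b$ is the Fourier transform of a measure with finite absolute moments of all orders. A *collective variable* is a smooth function of finitely many moments. A *cutoff* is a collective variable with values in $[0,1]$. We write $O\Subset O'$ if some cutoff equals $1$ on $O$ and $0$ outside $O'$. Its superlevel sets supply intermediate sets whenever we need them.

The following is a localized version of a standard mean-field bound [15].

**Lemma 1.** *Let $a(x)$ be a bounded, uniformly positive matrix field, $B$ a collective variable, and $O\Subset O'$. Suppose $\int a(\nabla u,\nabla u)+B(u)\ge c$ for all orbitals in $O'$. Then every symmetric $\Psi\in H^1$ that vanishes outside $O$ satisfies*
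$$
\frac1N\sum_i\int a(x_i)(\nabla_i\Psi,\nabla_i\Psi)+\langle\Psi,B\Psi\rangle\ge(c-CN^{-1/4})\|\Psi\|^2 .
$$

*Proof.* Adding a large multiple of one minus the cutoff to $B$, we may assume the hypothesis for all orbitals. Normalize $\Psi$ and regard $|\Psi|^2$ as a probability density. Let $u^2$ be the conditional density of $x_N$ given the first $n=\lfloor\sqrt N\rfloor$ positions. By symmetry and Cauchy–Schwarz, the kinetic term is at least $\mathbb E\int a(\nabla u,\nabla u)$.

Let $A_1$ and $A_2$ be the averages of $e^{ik\cdot x_i}$ over the first $n$ atoms and over the rest. Symmetry gives
$$
\mathbb E|A_1-A_2|^2\le \frac2n+\frac2{N-n}.
$$
The conditional mean of $A_2$ is $\int e^{ik\cdot x}u^2$, and it approximates $A_2$ in mean square at least as well as $A_1$ does. Also, $A_2$ differs from $\int e^{ik\cdot x}d\mu$ by at most $2n/N$. These bounds are uniform in $k$, so $\mathbb E|B(\mu)-B(u)|\le CN^{-1/4}$. ∎

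### B. Two-sided bounds on the lifetime

Let $F$ be smooth and constant outside a ball, and put
$$
X=\nabla F,\qquad Z=\int F\,d\mu,\qquad Q=\int|X|^2d\mu .
$$
For a collective variable $B$ define $\dot B=\sum_iX(x_i)\cdot\nabla_iB$ and $[B]^2=N|\nabla B|^2$. Both are collective variables independent of $N$, and $\dot Z=[Z]^2=Q$. The virial of an orbital is
$$
\mathcal V(u)=2\int\operatorname{Hess}F(\nabla u,\nabla u)-\int\big(\tfrac12\Delta^2F+X\cdot\nabla V\big)u^2+\frac g2\dot Y .\tag{2}
$$
It is minus the derivative of $\mathcal E$ when the density is transported along $X$. For a smooth function $h$ and a number $\lambda>0$, define
$$
\mathcal K=h'(Z)^2Q,\qquad \mathcal C=\mathcal V+\dot{\mathcal K}+\lambda(\mathcal E-\mathcal K-E_0).
$$

**Proposition.** *(a) Suppose $\operatorname{Hess}F\ge-\lambda/4$, $h'\ge0$ and $-S_+/2\le h\le0$. If $\inf\mathcal C>0$ over the orbitals of a set $\mathcal U'\Supset\mathcal U$, then for large $N$ and $T$,*
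$$
P(T)\le C\big(Ne^{NS_+}/T+1/N\big).
$$

*(b) Suppose in addition that there are sets $u_{\rm in}\in O_1\Subset O_2\Subset O_3\Subset\Omega\subset\mathcal U$ and a collective variable $j$ such that*
$$
j=0\text{ on }O_2,\qquad j+h(Z)\ge S_-/2\text{ on }\Omega\setminus O_3,\qquad \inf_{\Omega\setminus O_1}(\mathcal E-[j]^2-E_0)>0 .
$$
*Then the lifetime exponent lies between $S_-$ and $S_+$.*

*Proof.* For real $b$ we have the identity
$$
\operatorname{Re}\langle b^2\Psi,H\Psi\rangle=\langle b\Psi,Hb\Psi\rangle-\|\Psi\nabla b\|^2.\tag{3}
$$
A cutoff $\chi$ obeys $|\nabla\chi|^2\le C/N$ and $|\Delta\chi|\le C$. If its derivatives vanish outside a set $\Sigma_0\Subset\Sigma$, then (3) gives, for any collective variable $B$,
$$
\|e^{NB}[H,\chi]\Psi\|\le C\|1_\Sigma e^{NB}\Psi\|+CN^{-1}\|1_\Sigma e^{NB}H\Psi\|.\tag{4}
$$
Let $R=(H-i\Gamma-E-i/T)^{-1}$. Taking imaginary parts gives
$$
\|\sqrt\Gamma Rf\|^2+T^{-1}\|Rf\|^2\le|\langle f,Rf\rangle|.\tag{5}
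$$
For a bounded operator $B$, Plancherel's theorem gives
$$
\int\|BRf\|^2dE=2\pi\int_0^\infty e^{-2t/T}\|Be^{-it(H-i\Gamma)}f\|^2dt.\tag{6}
$$

(a) Put $G=Nh(Z)$, $v=e^G\Psi$ and $A=\sum_i(X\cdot\nabla+\frac12\operatorname{div}X)_i$. Then
$$
e^G(H-E)\Psi=(H-N\mathcal K-E)v+(2h'A+h''Q)v,
$$
where both $A$ and $2h'A+h''Q$ are antisymmetric. Hence
$$
\begin{aligned}
\operatorname{Re}\langle(2A+\lambda)v,e^G(H-E)\Psi\rangle={}&\langle v,\{[H-N\mathcal K,A]+\lambda(H-N\mathcal K-E)\}v\rangle\\
&+4\|\sqrt{h'}Av\|^2+O(\|v\|^2).
\end{aligned}
$$
The first term on the right is $N$ times the many-body form that Lemma 1 associates with $\mathcal C+\lambda(E_0-E/N)$. It also exceeds $\frac\lambda2\|\nabla v\|^2-CN\|v\|^2$. It is therefore at least $c(\|\nabla v\|^2+N\|v\|^2)$ if $\Psi$ is supported in a fixed set $\Subset\mathcal U'$ and $E$ lies in a window $|E-NE_0|\le c_1N$ with $c_1$ small. Since $\|Av\|\le C(\sqrt N\|\nabla v\|+N\|v\|)$, we obtain
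$$
\|e^G\Psi\|\le C\|e^G(H-E)\Psi\|.
$$

Apply this to $\chi Rf$, where $\chi=1$ on a set $\Supset\mathcal U$. The commutator lies inside the absorber and is bounded by (4). For large $T$ and $E$ in the window,
$$
\|e^GRf\|\le C(\|f\|+\|\sqrt\Gamma Rf\|).\tag{7}
$$
The absorbed probability is at most one, so (6) gives $\int\|\sqrt\Gamma R\Phi\|^2dE\le\pi$. The window thus contributes at most $CNe^{NS_+}$ to $\int\|R\Phi\|^2dE$.

In the product state $\Phi$, collective variables have variance $O(1/N)$ and the kinetic energy has variance $O(N)$. So $f_0=(H-i\Gamma-NE_0)\Phi$ has norm $O(\sqrt N)$. Outside the window we use
$$
R\Phi=\frac{\Phi-Rf_0}{NE_0-E-i/T},\tag{8}
$$
which contributes at most $C(1+T)/N$. Finally, (6) and the monotonicity of $P$ give $\int\|R\Phi\|^2dE\ge cTP(T)$. This proves (a).

(b) Shrink $\Omega$ to an open set and enlarge $O_1$, so that Lemma 1 applies on $\Omega\setminus O_1$. Let $H_D$ be the Dirichlet Hamiltonian on $\Omega$, and let $\Pi$ be its spectral projection onto $|E-NE_0|\le c_1N/2$. Decrease $c_1$ below the infimum in the hypothesis.

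For a unit vector $\Psi$ in the range of $\Pi$, the vectors
$$
\Psi_s=e^{-s(H_D-NE_0-c_1N/2)}\Psi,\qquad s\le0,
$$
have norm at most one. Put $b=\chi_1e^{Nj}$, where the cutoff $\chi_1$ is $0$ on $O_1$ and $1$ outside $O_2$. Equation (3) and Lemma 1 give
$$
\frac d{ds}\|b\Psi_s\|^2\le-cN\|b\Psi_s\|^2+C .
$$
Integration from $-\infty$ yields $\|e^{Nj}\Pi\|\le C$. Now let $\chi$ equal $1$ on a set $\Supset O_3$ and vanish outside a set $\Subset\Omega$. By (4),
$$
\|e^{-G}[H,\chi]\Pi\|\le Ce^{-NS_-/2}.\tag{9}
$$

Put $\Phi'=\Pi\chi\Phi$. We have $\|\chi\Phi-\Phi\|\to0$ and $\|(H_D-NE_0)\chi\Phi\|=O(\sqrt N)$. Hence $\|\chi\Phi'-\Phi\|\to0$, and we may use $\chi\Phi'$ as the initial state. With $R_D=(H_D-E-i/T)^{-1}$,
$$
\sqrt\Gamma R\chi\Phi'=-\sqrt\Gamma R[H,\chi]R_D\Phi' .
$$
Inside the window, (5) and (7) give $\|\sqrt\Gamma Rf\|\le C\|e^{-G}f\|$, and $\int\|R_D\Phi'\|^2dE\le\pi T$. Outside it, $\|\sqrt\Gamma R\|^2\le T$ and the integral of $\|R_D\Phi'\|^2$ is bounded. By (6) and (9), the probability absorbed before time $T$ is at most $CTe^{-NS_-}$. ∎

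## III. Results

### A. Choice of trap and the effective potential

Let $V_*\le0$ be a trap at its binding threshold. This means that $(-\Delta+V_*)\psi=0$ has a positive radial solution with $\varphi=\sqrt{4\pi}\,r\psi\to1$ at infinity. The function $\varphi$ is concave and nondecreasing, and $1-\varphi$ decays rapidly. Put $dm=\psi^2dx$ and
$$
V=V_*+\delta W,\qquad W\ge0,\qquad \int W\,dm=1,
$$
with $V_*,W$ radial Schwartz functions and $\delta>0$ small. A Gaussian well just below its critical depth is an example. For the interaction we assume
$$
w_0=\int w>0,\qquad D=\iint w(x-x')\,dm\,dm>0 .
$$
This covers every nonzero purely attractive profile and allows a soft repulsive core.

Define
$$
\begin{gathered}
g_*=\frac1{2D},\qquad c_0=\frac{w_0}{8\pi D},\qquad \Lambda=\tfrac12\ln\frac1\delta,\qquad \varepsilon=\sqrt{c_0\delta\Lambda},\\
q_0=\delta/\varepsilon,\qquad E_*=\delta q_0=\varepsilon q_0^2,\qquad g=g_*(1+4\nu\varepsilon).
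\end{gathered}\tag{10}
$$
The parameter $\nu$ measures the atom number. Let $\sigma(r)=\int_0^r\varphi$, and let $u^y$ be the orbital proportional to $\psi e^{-yq_0\sigma/2}$. In units of $E_*$, the effective potential will be
$$
p(y)=y-\nu y^2+y^3 .
$$

Fix a smooth $\zeta$ with values in $[0,1]$ that equals $1$ on $[0,1]$ and $0$ beyond $2$. Put
$$
M=\int\zeta(q_0r/\varrho)\,d\mu,\qquad Y_0=\iint e^{-|x-x'|^2}d\mu\,d\mu,\qquad \mathcal U=\{M>\tfrac12,\ Y_0<Y_*\}.\tag{11}
$$
The absorber acts when half of the atoms have left a ball of radius of order $\varrho/q_0$ (escape), or when the pair density reaches a fixed value $Y_*$ (collapse). We take $\mathcal U'=\{M>\frac14,\ Y_0<2Y_*\}$.

Our tunneling coordinate is a truncated hyperradius. Let $X_0=\varphi^{-2}\int_0^r\varphi^2$. Concavity gives $\varphi'\int_0^r\varphi^2\le\varphi^3/3$, so $\frac13\le X_0'\le1$. Moreover, $1-X_0'$ decays rapidly. Choose a smooth, compactly supported $\omega\ge0$ on $[0,\infty)$ with $\omega(t)=t$ on $[0,1]$ and $-\lambda^2\le\omega'\le1$. Set
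$$
F(0)=0,\qquad F'=\ell\,\omega(X_0/\ell),\qquad \ell=\Lambda^2/q_0,\qquad \hat y=(q_0^2Z)^{-1/2}.
$$
Then $-\lambda^2\le\operatorname{Hess}F\le1$, $Q\le2Z$ and $|\dot Q|\le2Q$.

**Lemma 2.** *Fix $0<\nu<2$ and $\varrho>0$. Take $\lambda$ small enough, and then $Y_*$ small enough. The following hold as $\delta\to0$.*

*(i) If $Y_*/2\le Y_0\le2Y_*$, then $\mathcal E\ge c_*>0$, with $c_*$ independent of $\delta$.*

*(ii) Consider orbitals in $\mathcal U'$ for which $\mathcal E/E_*$ or $(\mathcal V+\lambda\mathcal E)/E_*$ is bounded above. Along a subsequence, $\hat y\to y\in[\lambda^{3/4},\infty)$, $Q/2Z\to1$, $\dot Q/4Z\to1$, and*
$$
\frac{\mathcal E}{E_*}\ge p(y)-o(1),\qquad \frac{\mathcal V+\lambda\mathcal E}{E_*}\ge yp'(y)+\lambda p(y)-o(1).
$$

*(iii) For $u^y$ we have $\hat y\to y$, $Y_0\to0$ and $\mathcal E/E_*\to p(y)$.*

*Proof. Step 1: decomposition.* Write $u=\psi f$ and $L=\psi^{-2}\operatorname{div}\psi^2\nabla$. Then $L\sigma=3\varphi'\ge0$ and $\int L\sigma\,dm=1$. Define
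$$
I=\int(|\nabla u|^2+V_*u^2)=\int|\nabla f|^2dm,\qquad q=\int u^2L\sigma,\qquad J=\int|\nabla f+\tfrac q2f\nabla\sigma|^2dm .
$$
Integration by parts gives
$$
I=J+\frac{q^2}4+\frac{q^2}4\int(1-\varphi^2)u^2.\tag{12}
$$
In Steps 1–3 we assume $I\le I_0$, where $I_0$ is a small constant chosen after $\lambda$.

Fix a ball $B_0$ about the origin on which $\varphi'$ has a positive lower bound. For small $q$, every $v$ with $\int_{B_0}e^{q\sigma/2}v\,dm=0$ satisfies
$$
\int\big[|\nabla v|^2+(\langle r\rangle^{-2}+q^2)v^2\big]dm\le C\int|\nabla v+\tfrac q2v\nabla\sigma|^2dm.\tag{13}
$$
Indeed, the right side controls $\int_{B_0}v^2dm$ by Poincaré's inequality. Hardy's inequality along rays bounds $\int\langle r\rangle^{-2}v^2dm$ by $C\int|\nabla v|^2dm+C\int_{B_0}v^2dm$. On expanding the square in (13), the only negative term is $-\frac q2\int v^2L\sigma\,dm$, and these bounds absorb it.

Write $f=ae^{-q\sigma/2}+v$, with the constant $a$ chosen so that (13) applies. Then $a^2\le Cq$, and the right side of (13) is $CJ$. For rapidly decaying $b$, expanding $f^2$ gives
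$$
\int bu^2=a^2\int b\,dm+O(q^2+\sqrt{qJ}+J).\tag{14}
$$
The choice $b=L\sigma$ shows that $a^2=q$ up to the same error.

*Step 2: energy.* Put $u_1=a\psi e^{-q\sigma/2}$ and $u_2=\psi v$. We have $\|u_1\|_2\le C$ and $\|u_1\|_n\le C_n\sqrt q$ for $n>3$. By (13) and Sobolev's inequality, $\|u_2\|_6\le CJ^{1/2}$ and $\|u_2\|_4\le CJ^{3/8}$. Thus $Y$, $\dot Y$ and $Y_0$ are $O(q^2+J^{3/2})$.

By Hölder's and Young's inequalities, replacing $u$ by $u_1$ in $Y$ or $\dot Y$ costs at most
$$
C\big(\|u_1\|_{18/5}^3\|u_2\|_6+\|u_1\|_4^2\|u_2\|_4^2+\|u_2\|_4^4\big)\le C\mathcal R,\qquad \mathcal R=q^3+q^{3/2}J^{1/2}+J^{5/4}.
$$
Since $\sigma=r+O(1)$ and $w*\psi^2=w_0/(4\pi r^2)+O(r^{-3})$,
$$
\iint w\,e^{-q\sigma(x)-q\sigma(x')}dm\,dm=D-\frac{w_0}{4\pi}\int_1^\infty\frac{1-e^{-2qr}}{r^2}dr+O(q)=D-\frac{w_0}{2\pi}q\ln\frac1q+O(q).\tag{15}
$$
Combining (12), (14) and (15), we find for $q\ge\delta$
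$$
\mathcal E=J+\delta q-\nu\varepsilon q^2+c_0q^3\ln\frac1q+O(\mathcal R).\tag{16}
$$

*Step 3: virial.* Assume $q\ge\lambda^{3/4}q_0$, so that $q\ell\to\infty$ and $e^{-q\ell/2}\le q$. In terms of $f$, (2) reads
$$
\mathcal V=2\int\operatorname{Hess}F(\nabla f,\nabla f)\,dm-\int\big(\tfrac12L^2F+\delta X\cdot\nabla W\big)u^2+\frac g2\dot Y .
$$
Here $LF=1$ for $r\le\ell$, and $|L^2F|\le C_\lambda\ell^{-2}$. By (13), the mass beyond $\ell/2$ is at most $C(q+J/q^2)$. The term with $L^2F$ is therefore $O(q^3)+o(1)J$.

The region $r>\ell$ contributes at least $-C\lambda^2J-Cq^3$ to the first integral. For $r\le\ell$,
$$
\operatorname{Hess}F(\nabla f,\nabla f)\ge X_0'(\partial_rf)^2\ge-q\,\zeta(2r/\ell)\,\varphi f\partial_rf-\frac{q^2f^2}{4X_0'} .
$$
After integration by parts, the right side contributes at least $q^2/2-q^2/4-C\mathcal R-CJ/(q\ell)$.

A further integration by parts gives
$$
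\dot Y(u_1)=-2a^4\iint w\,(LF-q\varphi F')(x)\,e^{-q\sigma(x)-q\sigma(x')}dm\,dm .
$$
The term $LF$ reproduces (15) up to $O(1/\ell)$. The integral with $\varphi F'$ equals $(w_0/4\pi)\ln(1/q)+O(1)$. Hence
$$
\dot Y=-q^2\Big[2D-\frac{3w_0}{2\pi}q\ln\frac1q\Big]+O(\mathcal R).
$$
Also $-\int X\cdot\nabla W\,dm=\int W\,LF\,dm=1+O(1/\ell)$. Altogether,
$$
\mathcal V\ge\delta q-2\nu\varepsilon q^2+3c_0q^3\ln\frac1q-(C\lambda^2+o(1))J-C_\lambda\mathcal R,\tag{17}
$$
with $C$ independent of $\lambda$.

*Step 4: conclusion.* There are three cases.

First let $I>I_0$. A decomposition into unit cubes gives $|Y|+|\dot Y|\le CY_0$. Thus $\mathcal E\ge I-CY_*$ and $\mathcal V\ge-2\lambda^2I-CY_*-o(1)$. For small $Y_*$, both $\mathcal E$ and $\mathcal V+\lambda\mathcal E$ exceed a positive constant.

Next let $I\le I_0$ and $q<\lambda^{3/4}q_0$. By (13), $M\le C(\varrho q/q_0+\varrho^2J/q_0^2)$. So $M>\frac14$ forces $J\ge cq_0^2$ and $q^2\le C\lambda^{3/2}J$. The bound $|Y|+|\dot Y|\le C(q^2+J^{3/2})$ now gives $\mathcal E\ge J/2$ and $\mathcal V\ge-\lambda J/4$. Both quantities in (ii) diverge, because $E_*=\varepsilon q_0^2$.

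In the remaining case (16) and (17) apply. For small $I_0$ we have $C_\lambda\mathcal R\le\lambda J/8+C_\lambda'q^3$, and the logarithmic term absorbs $C_\lambda'q^3$. Since $q\ln(1/q)$ is increasing for small $q$, either bound in (ii) forces $q/q_0$ and $J/E_*$ to be bounded. Along a subsequence $q/q_0\to y$. The two inequalities follow from $c_0q_0\ln(1/q_0)\sim\varepsilon$.

In this case (13) also gives $\|u_2\|_2=O(\sqrt\varepsilon)$. The integrands of $Z$, $Q$ and $\dot Q$ are $O(\ell^2)$, and $\ell^2\sqrt\varepsilon=o(q_0^{-2})$. We may thus evaluate them on $u_1$, which gives $Z\sim q^{-2}$, $Q\sim2q^{-2}$ and $\dot Q\sim4q^{-2}$. This proves (ii).

For (i), the case $I>I_0$ is settled above. If $I\le I_0$, then $q^2+J^{3/2}\ge cY_*$, while Step 2 gives $\mathcal E\ge c(J+q^3)-o(1)$. For (iii), $u^y$ has $q=yq_0(1+O(q_0))$ and $J=O(q_0^4)$, so (16) applies. ∎

### B. MQT across the metastable window

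For $\sqrt3<\nu<2$, the potential $p$ has a local minimum of positive energy at $y_m$ and an exit point at $y_e$:
$$
p(y)-p(y_m)=(y-y_m)^2(y-y_e),\qquad y_m=\frac{\nu+\sqrt{\nu^2-3}}3,\qquad y_e=\frac{\nu-2\sqrt{\nu^2-3}}3 .
$$

**Theorem 1.** *Fix $\sqrt3<\nu<2$, any $\varrho>2/y_e$, and a sufficiently small $Y_*$. Use the absorber (11) and $u_{\rm in}=u^{y_m}$. For every $\theta>0$ and all sufficiently small $\delta$, the lifetime exponent lies between $(1-\theta)S$ and $(1+\theta)S$, where*
$$
S=\sqrt{8\varepsilon y_e}\,\big[(\xi^2+3)\arctan\xi-3\xi\big],\qquad \xi=\sqrt{y_m/y_e-1}.\tag{18}
$$
*The total probability of absorption in the collapse region $Y_0\ge Y_*$ tends to zero.*

*If instead $0<\nu<\sqrt3$ and $u_{\rm in}=u^y$ with any fixed $y>0$, then $P(N^2)\to0$ for any fixed $\varrho$ and sufficiently small $Y_*$ and $\delta$.*

*Proof.* Let $k_0=\sqrt{p-p(y_m)}$ on $[y_e,y_m]$ and $k_0=0$ elsewhere. The substitution $y=y_e(1+t^2)$ shows that
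$$
\sqrt{8\varepsilon}\int\frac{k_0}{y^2}\,dy=\sqrt{8\varepsilon y_e}\int_0^\xi\frac{2t^2(\xi^2-t^2)}{(1+t^2)^2}dt=S .
$$

*Upper bound.* Put $p_\lambda=y^\lambda(p-p(y_m))$. On $[\lambda^{3/4},y_e]$,
$$
y^{1-\lambda}p_\lambda'\ge\lambda^{3/4}(y_m-y_e)^2-\lambda p(y_m)>0
$$
for small $\lambda$. Also $p_\lambda'>0$ on $(y_m,\infty)$.

For small $t>0$, the function $b_t=p_\lambda+t(y_m+1-y)$ has a simple zero $y_t$ just below $y_e$ and is positive on $(y_t,y_m+1)$. Choose a smooth $\chi$ with values in $[0,1]$ and compact support in $(y_t,y_m+2t)$. Let it equal $1$ on $[y_e,y_m+t]$ and be nonincreasing to the right of this interval. Since $\int dy/b_t$ diverges at $y_t$, we can arrange $(\chi^2)'b_t\le t/2$. Then $k=\chi\sqrt{y^{-\lambda}b_t}$ is smooth, tends to $k_0$ as $t\to0$, and satisfies
$$
(p_\lambda-y^\lambda k^2)'=(1-\chi^2)p_\lambda'+t\chi^2-(\chi^2)'b_t>0\qquad(y\ge\lambda^{3/4}).\tag{19}
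$$

Define $h'(Z)=\sqrt{E_*/2Z}\,k(\hat y)$, with $h=0$ for large $Z$. Then $S_+=\sqrt{8\varepsilon}\int ky^{-2}dy$, and $|\mathcal K|+|\dot{\mathcal K}|\le C_tE_*$ for every $\mu$.

Suppose $\inf_{\mathcal U'}\mathcal C\le0$ along a sequence $\delta\to0$. Lemma 2(ii) applies to orbitals with $\mathcal C\le o(E_*)$. For them, $\mathcal K/E_*\to k(y)^2$ and $\dot{\mathcal K}/E_*\to-y(k^2)'(y)$. Therefore
$$
\liminf\mathcal C/E_*\ge y^{1-\lambda}(p_\lambda-y^\lambda k^2)'>0,
$$
a contradiction. So part (a) of the Proposition applies.

If $\nu<\sqrt3$, then $p'\ge1-\nu^2/3>0$. The same argument works with $h=0$ and $S_+=0$.

*Lower bound.* Choose a smooth $k_-$ with $0\le k_-\le(1-t)k_0$, supported in $(y_e+2t,y_m-2t)$ and tending to $k_0$ as $t\to0$. Let $h_-'=\sqrt{E_*/2Z}\,k_-(\hat y)$, with $h_-=0$ for large $\hat y$. Put $B=Y_0/Y_*$ and
$$
\begin{gathered}
j=h_-(Z)+S_+\chi_0(B),\\
O_1=\{\hat y>y_m-t,\ B<0.6\},\qquad O_2=\{\hat y>y_m-2t,\ B<0.7\},\\
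O_3=\{\hat y>y_e+2t,\ B<0.8\},\qquad \Omega=\{\hat y>y_e+t,\ B<1\},
\end{gathered}\tag{20}
$$
where $\chi_0$ rises smoothly from $0$ to $1$ on $[0.7,0.8]$.

On $\Omega$, Markov's inequality gives $1-M\le(2+o(1))/(\varrho y_e)^2<\frac12$. Hence $\Omega\subset\mathcal U$. For small $t$, we have $j+h\ge(1-\theta)S/2$ on $\Omega\setminus O_3$, and $S_+\le(1+\theta)S$.

It remains to check the energy condition on $\Omega\setminus O_1$. Where $B\ge0.6$, Lemma 2(i) suffices, since $[j]^2$ and $E_0$ tend to zero. Elsewhere $y_e+t<\hat y\le y_m-t$, and Lemma 2(ii) bounds $(\mathcal E-[j]^2-E_0)/E_*$ below by $k_0^2-k_-^2-o(1)>0$. So part (b) applies.

*Collapse probability.* Multiply $\Phi$ by a cutoff that equals $1$ for $B\le\frac14$ and $0$ for $B\ge\frac12$. This changes it by $o(1)$. Take $T=e^{2NS_+}$, so that $P(T)\to0$.

Apply (3) to $R\Phi$ with an exponential weight that depends on $B$ and is supported in $0.55<B<0.95$. For $E$ in the window, Lemmas 1 and 2(i) give
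$$
\|1_{0.7<B<0.8}R\Phi\|\le Ce^{-c'N}\|R\Phi\|\le CTe^{-c'N},
$$
with $c'>0$ independent of $\delta$. Let $\chi(B)$ rise from $0$ to $1$ strictly inside this shell. Then $\chi R\Phi=R[H,\chi]R\Phi$, so (4) and (5) give $\|\sqrt\Gamma\chi R\Phi\|^2\le CT^3e^{-2c'N}$. This is exponentially small for small $\delta$. By (8), energies outside the window contribute $O(1/N)$ to the integral over $E$. Equation (6) completes the proof. ∎

At the two ends of the window, (18) becomes
$$
S\sim\frac{8\sqrt{2\varepsilon}}5(\nu^2-3)^{5/4}\quad(\nu\downarrow\sqrt3),\qquad S\sim\pi\sqrt{\frac{2\varepsilon}{2-\nu}}\quad(\nu\uparrow2).
$$
At $\nu=2$ the energy $p(y_m)$ crosses zero, which marks the transition from resonance to bound state. The divergence has the Gamow form because the term $\delta q$ in (16) is inversely proportional to the radius of the cloud.

### C. Power law for a fixed trap

Theorem 1 takes $\delta\to0$ before approaching the critical number. We now keep $\delta$ fixed. Stationary condensates solve
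$$
(-\Delta+V+\kappa^2-g\,w*u^2)u=0,\tag{21}
$$
and the linearization of this equation is
$$
\mathsf Hv=(-\Delta+V+\kappa^2-g\,w*u^2)v-2g\,u\,w*(uv).
$$

**Lemma 3.** *For small $\delta$, (21) has a smooth branch of positive radial orbitals $u(\kappa)\in H^2$ with coupling $g(\kappa)$. At some $\kappa_c>0$,*
$$
g'(\kappa_c)=0,\qquad g''(\kappa_c)>0,\qquad g_c:=g(\kappa_c)=g_*\big[1+4\sqrt3\,\varepsilon(1+o(1))\big].
$$
*Put $u_c=u(\kappa_c)$ and $\eta=-\partial_\kappa u(\kappa_c)$. Then $\mathsf H\eta=2\kappa_cu_c$, and $\langle v,\mathsf Hv\rangle\ge c_\delta\|v\|_{H^1}^2$ for real $v\perp u_c,\eta$.*

*Proof.* Write $\sqrt g\,u=\sqrt b\,\psi e^{-\kappa\sigma}\Theta(r)$ with $\Theta(0)=1$. Equation (21) becomes
$$
(\varphi^2e^{-2\kappa\sigma}\Theta')'=\varphi^2e^{-2\kappa\sigma}\big[3\kappa\varphi'+\kappa^2(1-\varphi^2)+\delta W-b\,n_\Theta\big]\Theta,\tag{22}
$$
where $n_\Theta=w*(\psi^2e^{-2\kappa\sigma}\Theta^2)$. Let $\kappa=q_0y/2$, with complex $y$ in the disc $|y-1/\sqrt3|<\frac14$.

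For $\Theta$ uniformly close to $1$, fix $b$ by requiring the right side of (22) to have zero integral. Since $D>0$, this gives $b=O(|\kappa|)$. Also $|n_\Theta|\le C\langle r\rangle^{-2}(1+|\kappa|r)^{-2}$. Integrating (22), from infinity for $r\ge1$ and from zero for $r\le1$, defines a new function with
$$
|\Theta'|\le C|\kappa|\langle r\rangle^{-1}(1+|\kappa|r)^{-2}.
$$
The integral of this bound is $O(\varepsilon)$, and differences obey the corresponding Lipschitz estimate. The map is thus a contraction in the supremum norm. Its fixed point is analytic in $y$, and
$$
g=b\int e^{-2\kappa\sigma}\Theta^2dm=g_*(1+O(\varepsilon))
$$
throughout the disc.

For real $\kappa$, the bound $|\Theta-1|\le C\kappa\ln(2+r)$ and (15) give
$$
b=\frac{\kappa+\delta+O(\kappa^2)}{D-(w_0/\pi)\kappa\ln(1/\kappa)+O(\kappa)} .
$$
Inserting the tail $w_0e^{-2\kappa r}/(4\pi r^2)$ of $n_\Theta$ in (22) gives
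$$
\Theta=1+\frac{bw_0}{4\pi}\ln\min(\langle r\rangle,1/\kappa)+O(\kappa).
$$
Consequently
$$
\frac g{g_*}=1+\frac\delta\kappa+12c_0\kappa\ln\frac1\kappa+O(\kappa)=1+4\varepsilon\Big[\frac{1+3y^2}{2y}+o(1)\Big].
$$
By Vitali's theorem the bracket converges with all derivatives. Its limit has a nondegenerate minimum $\sqrt3$ at $y=1/\sqrt3$. This proves the first claim, and differentiation of (21) gives $\mathsf H\eta=2\kappa_cu_c$.

For $v=u_cz$,
$$
\langle v,\mathsf Hv\rangle\ge\int u_c^2|\nabla z|^2-C\kappa_c\int\langle r\rangle^{-2}v^2 .
$$
By (13) with $q=2\kappa_c$, this is at least $c\kappa_c^2\|v\|^2$ on the hyperplane $\int_{B_0}z\,dm=0$. That hyperplane does not contain $\eta$, since $\eta\perp u_c$ implies $\langle\eta,\mathsf H\eta\rangle=0$. Given $v\perp u_c,\eta$, add a multiple of $\eta$ to reach the hyperplane. This preserves $\langle v,\mathsf Hv\rangle$ and does not decrease the norm. The $H^1$ bound follows because $\mathsf H+\Delta$ is bounded. ∎

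Define the radial velocity field of the soft mode and its inertia by
$$
X_c(r)=\frac2{r^2u_c^2}\int_r^\infty u_c\eta\,r'^2dr',\qquad m_c=\int X_c^2u_c^2\,dx .
$$
We now take $\mathcal U=\{d<d_*\}$, where $d(\mu)=Y_0(\mu-u_c^2dx)$. The absorber stays at a fixed distance from $u_c$ while the barrier shrinks. Put
$$
\tau=\frac g{g_c}-1=\frac N{N_{cr}}-1,\qquad \alpha=2\kappa_c\tau,\qquad \beta=\frac{\kappa_cg''(\kappa_c)}{g_c},\qquad s_0=\sqrt{\alpha/\beta}.
$$

**Theorem 2.** *Fix a sufficiently small $\delta>0$, and let $u_{\rm in}=u(\kappa_c+s_0)$. Given $\theta>0$, take $d_*$ sufficiently small and then $\tau>0$ sufficiently small. The lifetime exponent lies between $(1-\theta)S$ and $(1+\theta)S$, where*
$$
S=\frac{24}5\,m_c^{1/2}\,\beta^{-3/4}(2\kappa_c)^{5/4}\Big(\frac N{N_{cr}}-1\Big)^{5/4}.\tag{23}
$$

*Proof. Step 1: the coordinate.* The potential in (21) is a Schwartz function. Hence $re^{\kappa_cr}u_c$ tends to a positive constant, with rapidly decaying derivatives. The map $b\mapsto(ru_c)^{-2}\int_r^\infty b\,u_c^2r'^2dr'$ is therefore, at large $r$, convolution with an exponential up to rapidly decaying corrections. It sends $2\kappa_c+2g_cw*(u_c\eta)$ to $(\eta/u_c)'$, and it sends $2\eta/u_c$ to $X_c$. Since $\int u_c\eta=0$, the field $X_c\,x/r$ is also smooth at the origin. All its derivatives of positive order are thus bounded.

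Take $F(0)=0$ and $F'=\zeta(r/\ell)X_c$, now with $\ell=\ln^2(1/\tau)$. Then $\mathcal V$ is a polynomial functional on $H^1$ with bounds independent of $\tau$. By exponential decay,
$$
(X\cdot\nabla+\tfrac12\operatorname{div}X)u_c=-\eta+O(\tau)\quad\text{in }H^1.\tag{24}
$$

*Step 2: local expansions.* Let $u_s=u(\kappa_c-s)$. In a small $H^1$ neighborhood of $u_c$, use the chart
$$
u=\frac{u_s+v}{\|u_s+v\|},\qquad v\perp u_c,\eta,\qquad J=\|v\|_{H^1}^2 .
$$
On the unit sphere, the differential of $\mathcal E$ at $u_s$ is $\frac12(g(\kappa_c-s)-g)\,dY$. Pairing $\mathsf H\eta=2\kappa_cu_c$ with $u_c$ gives $\partial_sY=-4\kappa_c/g_c$ at $s=0$. By (24), the derivative of $\mathcal V$ at $u_c$ in a direction $v\perp u_c$ is
$$
-2\langle v,\mathsf H\eta\rangle+O(\tau\sqrt J)=O(\tau\sqrt J).
$$
Taylor's theorem and Lemma 3 now give
$$
\begin{aligned}
\mathcal E&\ge\mathcal E(u_c)+\alpha s-\beta s^3/3+cJ-C(\tau+s^2)^2,\\
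\mathcal V&\ge\beta s^2-\alpha-C(|s|+\tau)(\sqrt J+\tau+s^2)-CJ,\\
Z&=Z(u_c)+m_cs+O\big(\sqrt J+\tau+\ell^2(s^2+J)\big),\\
Q&=m_c+O\big(\tau+\ell^2(|s|+\sqrt J)\big).
\end{aligned}\tag{25}
$$
For $v=0$, the first line is an equality up to the stated error.

If a sequence of orbitals is bounded in $H^1$ and $d\to0$, its weak limit is $u_c$. The norms agree, so it converges in $L^2$. If also $\tau\to0$ and $\mathcal E\le\mathcal E(u_c)+o(1)$, it converges in $H^1$. Two facts follow for $\mathcal U'=\{d<2d_*\}$ with $d_*$ and $\tau$ small. Outside the chart, $\mathcal E-E_0\ge c(1+\|\nabla u\|^2)$. Inside it, $|s|$ is as small as we wish.

Redefine the scaled quantities by
$$
y=-\frac s{s_0},\qquad \hat y=-\frac{Z-Z(u_c)}{m_cs_0},\qquad E_*=\alpha s_0,\qquad p=\frac{y^3}3-y .
$$
Now $y_m=1$, $y_e=-2$ and $\int k_0\,dy=12/5$. Thus (23) equals $2s_0\sqrt{m_cE_*}\int k_0\,dy$.

*Step 3: upper bound.* The construction (19), with the factor $y^\lambda$ omitted, gives $k$ close to $k_0$ with $(p-k^2)'\ge c_t(1+y^2)$ on $\mathbb R$. Put $h'=\sqrt{E_*/m_c}\,k(\hat y)$, with $h=0$ for large $Z$. Then
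$$
\mathcal K=O(E_*Q),\qquad \dot{\mathcal K}=-\alpha(k^2)'(\hat y)(Q/m_c)^2+O(E_*Q),\qquad Q\le C\ell^2 .
$$
Outside the chart, $\mathcal C\ge1$ for large $\lambda$ and small $\tau$. Inside it, (25) gives for large $\lambda$
$$
\mathcal V+\lambda(\mathcal E-E_0)\ge\alpha p'(y)+c\lambda J-C\big[\lambda^{-1}+\lambda(|s|+\sqrt\tau)\big](\tau+s^2).
$$
If $\mathcal C\le\tau$, it follows for small $d_*$ that $s^2+J=O(\tau\ell^4)$. Then $Q=m_c+o(1)$ and $\hat y=y+O(\sqrt{J/\tau})+o(1)$. Replacing $\hat y$ by $y$ in $\dot{\mathcal K}$ costs at most $c\lambda J+C_t\tau/\lambda+o(\tau)$. We obtain
$$
\mathcal C/\alpha\ge\big[c_t-C_t/\lambda-C\lambda(|s|+\sqrt\tau)-o(1)\big](1+y^2).
$$
Choose $\lambda$ large, then $d_*$ small, then $\tau$ small. The bracket is positive, and part (a) of the Proposition applies.

*Step 4: lower bound.* Use (20) with $h_-'=\sqrt{E_*/m_c}\,k_-(\hat y)$ and $B=d/(K\tau)$, where $K$ is a large constant. Then $u_{\rm in}\in O_1$, and $\Omega\subset\mathcal U$ for small $\tau$. The condition on $j+h$ holds as before. Cauchy–Schwarz in Fourier space gives $[d]^2\le Cd$, so
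$$
[j]^2\le CE_*(Q+1/K).
$$

Suppose that, as $\tau\to0$, some orbitals in $\Omega\setminus O_1$ have $\mathcal E-[j]^2-E_0\le o(E_*)$. By Step 2 they converge to $u_c$ in $H^1$. The Gaussian kernel is strictly positive definite, so
$$
c|s|-C\sqrt J\le\sqrt d\le C(|s|+\sqrt J).
$$
Together with $d<K\tau$ and (25), this gives $J=O(E_*\ell^2)=o(\tau)$. Hence $y$ is bounded, $\hat y=y+o(1)$, $Q\to m_c$, and
$$
(\mathcal E-E_0)/E_*\ge p(y)-p(1)-o(1).
$$
If $B\ge0.6$, then $y\ge c\sqrt K$, because $\hat y>-2$. For large $K$ the right side then exceeds $[j]^2/E_*$ by a positive constant. If $B<0.6$, the difference is at least $k_0^2-k_-^2-o(1)>0$. Both cases contradict the supposition, so part (b) applies. ∎

The proof of Theorem 2 uses only a smooth branch of positive radial solutions with $\kappa>0$, a nondegenerate extremum of $g(\kappa)$, and the coercivity in Lemma 3. If a collapse threshold in any radial Schwartz trap has these properties, reversing the sign of $s$ gives (23) there as well, with $|g''|$ and $1-N/N_{cr}$. For the escape threshold, Lemma 3 proves these properties.

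## IV. Conclusion

We have obtained the exponent for collective escape from an anharmonic trap of finite depth directly from the $N$-body evolution. Near the binding threshold of the trap, it is given by (18) throughout the metastable window. The shapes of the trap and the interaction enter only through $g_*$ and $\varepsilon$, and the condensate escapes before it collapses. For a fixed trap, the exponent vanishes at the critical number with the power $5/4$ and the coefficient (23). Anharmonicity therefore does not by itself destroy the power law.

Our model has a bounded interaction and an untruncated shallow trap, and $N\to\infty$ is taken first. It does not test the finite-$N$ tables of Ref. [8], which use a hard core and a quartic truncation. The lifetime is defined with an absorber, and its exponent does not depend on the absorber's strength. The prefactor of the rate and the corresponding two-sided bounds without an absorber are not obtained here.
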